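\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\om}{\omega}
\newcommand{\DD}{\mathcal D}
\newcommand{\II}{\mathcal I}
\newcommand{\PP}{\mathbf P}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bz}{\mathbf 0}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\title{The finite initial segments of the one-one degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

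\begin{document}

\begin{abstract}
Lachlan proved in 1969 that a finite initial segment of the one-one degrees with a greatest element is a lattice. We solve the problem of determining which finite partial orders occur. Above the degree of the infinite coinfinite computable sets, they are exactly the finite initial segments of the lattices defined by acyclic systems of inequalities $x_q\ge\sum_p m(p,q)x_p$ with coefficients in $\om$, where the variables in a downward closed set range over $\{0,\infty\}$ and the others over $\om$. The same description applies to all countable initial segments in which every degree has finitely many predecessors. We also solve the problem for the degrees of all infinite coinfinite sets, where the answer is a strictly smaller class. Both classes of finite orders are decidable. The realization proof combines a computable construction of finite trees, a coherent family of maximal ideals of c.e.\ sets, and a forcing argument.
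\end{abstract}

\maketitle

\section{Introduction}

It is much easier to embed an order into the one-one degrees than to realize it exactly, with no unwanted degrees present. Richter, Stephan, and Zhang \cite{RSZ} embedded every countable partial order into each nonrecursive many-one degree that has more than one one-one degree, and they asked three questions about exact structure. Cintioli has answered all three. A c.e.\ many-one degree can lack a least finite-one degree \cite{C1}; a nonrecursive many-one degree has one or infinitely many finite-one degrees \cite{C2}; and the one-one degrees in a bounded finite-one degree can have the order type of the rationals \cite{C3}.

The basic exact realization problem for any reducibility is to describe its initial segments. The finite initial segments with a greatest element are the finite distributive lattices for the many-one degrees \cite{L70}, and all finite lattices for the Turing degrees \cite{Lerman}. For the one-one degrees the problem goes back to Lachlan \cite{L69}. Let $\bz$ be the one-one degree of the infinite coinfinite computable sets. Like Lachlan, we consider the partial order
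\[
\DD=\{\ba:\ba\text{ is a one-one degree and }\ba\ge\bz\}.
\]
An \emph{initial segment} is a nonempty downward closed subset. Lachlan characterized the order types of those initial segments with a greatest element that are also initial segments of the many-one degrees. He proved that every finite initial segment of $\DD$ with a greatest element is a lattice, and that this lattice is distributive if the degrees are c.e. Odifreddi's account \cite[Chapter~VI]{Od} of this work notes that some nondistributive finite lattice occurs, that not every finite lattice does, and that no characterization is known even for finite segments. We know of no later solution.

We give such a characterization. We also give one for the larger order $\DD^*$ of the one-one degrees of \emph{all} infinite coinfinite sets, which includes the degrees of coinfinite immune sets and of their complements.

\begin{definition}\label{def:diagram}
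A \emph{diagram} $\PP=(P,C,m)$ consists of a countable set $P$ of \emph{labels}, a set $C\subseteq P$ of \emph{cylindric} labels, and a function $m\colon P\times P\to\om$. The labels in $F=P\setminus C$ are \emph{free}. If $m(p,q)>0$, then $q$ is a \emph{child} of $p$ and $p$ is a \emph{parent} of $q$. Write $q\prec p$ for the transitive closure of ``$q$ is a child of $p$''. We require that $\prec$ be irreflexive, that each set $\{q:q\prec p\}$ be finite, and that children of cylindric labels be cylindric. The diagram is \emph{grounded} if every free label has a child.

Let $L(\PP)$ be the set of finitely supported vectors $x=(x_p)_{p\in P}$ such that $x_p\in\om$ for $p\in F$, $x_p\in\{0,\infty\}$ for $p\in C$, and
\[
x_q\ \ge\ \sum_{p\in P}m(p,q)\,x_p\qquad\text{for all }q\in P.
\]
Here $0\cdot\infty=0$. Order and addition on $L(\PP)$ are coordinatewise.
\end{definition}

Call a partial order \emph{lower finite} if each element has finitely many predecessors.

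\begin{theorem}[Main Theorem]\label{thm:main}
Let $I$ be a finite partial order or, more generally, a countable lower finite one.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $I$ is isomorphic to an initial segment of $\DD$ if and only if it is isomorphic to an initial segment of $L(\PP)$ for some diagram $\PP$.
\item $I$ is isomorphic to an initial segment of $\DD^*$ if and only if it is isomorphic to an initial segment of $L(\PP)$ for some grounded diagram $\PP$.
\end{enumerate}
For finite $I$ the diagram can be taken finite, and both properties are decidable.
\end{theorem}

In fact we realize the whole of $L(\PP)$, with addition corresponding to the operation $\oplus$ on sets. The classes in (a) and (b) already differ on a lattice with eight elements (Corollary~\ref{cor:example}).

The necessity of the condition in (a) is an elementary decomposition argument that refines Lachlan's lattice theorem. The labels are the indecomposable degrees, and $x_p$ counts disjoint copies of $p$. The main new points are the converse and part (b). If $q$ is a free child of $p$, then a set of degree $p$ must contain a prescribed finite number of c.e.\ copies of $q$, none of which can be split off along a computable set. Every other c.e.\ restriction must be controlled as well, and no further copies of $q$ may be added in the process.

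We separate this task into two parts. First we build the copies by a computable process in which each request acts at most once, as in Post's construction of a simple set \cite{Post}. We then choose maximal ideals of c.e.\ sets that are compatible with the copies. (The complements of such ideals are minimal prime filters; see Shavrukov \cite{Sh} for the connection between prime filters and the dynamics of enumerations.) For infinite diagrams the choice uses a pseudo-well-ordering argument in the style of Harrison \cite{Ha}. Only afterwards do we decide membership, by forcing. On the cylindric labels the forcing adapts Lachlan's method of successive computable identifications \cite{L69,L70}. Finite blocks of numbers bound to share their membership also appear in \cite{C1,C3}. The extra restriction in (b) comes from Lachlan's small major subsets \cite{L68} and the splitting method of Owings \cite{Ow}.

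Section~\ref{sec:prelim} collects the algebraic facts we need, and Section~\ref{sec:nec} proves that the conditions are necessary. Section~\ref{sec:blocks} constructs the copies and the ideals, Section~\ref{sec:forcing} describes the forcing, and Section~\ref{sec:ver} completes the proof.

\section{Preliminaries and Notation}\label{sec:prelim}

For background see \cite{Od,Rogers,Soare}. We write $W_i$ for the $i$th c.e.\ set and $W_{i,s}$ for its standard finite approximations. A \emph{computable map} on a c.e.\ set is a partial computable function with that domain. We often use the reduction principle: a finite union of c.e.\ sets $U_j$ is a disjoint union of c.e.\ sets $U_j'\subseteq U_j$.

\subsection{Coloured Sets and Degrees}

A \emph{coloured set} is a c.e.\ set $X$ with an arbitrary function $\chi\colon X\to\{0,1\}$. Its c.e.\ subsets inherit the colouring. An \emph{embedding} is a computable injective map that preserves colours. Let $\Omega$ be $\om$ coloured by parity, and let $\sqcup$ denote effective disjoint union.

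Transfer the colouring of $X\sqcup\Omega$ to $\om$ by a computable bijection, and let $\dg(X)\in\DD$ be the one-one degree of the resulting set. Since $\Omega\sqcup\Omega$ is computably isomorphic to $\Omega$,
\[
\dg(X)\le\dg(Y)\iff X\text{ embeds in }Y\sqcup\Omega .
\]
In particular, $\dg(X)=\bz$ if and only if the colouring is a computable map on $X$. If $A\in\ba\in\DD$, then $A$ and its complement have infinite computable subsets, so $\om$ coloured by $A$ has degree $\ba$.

Write $+$ for the operation on $\DD$ induced by $\oplus$, so that $\dg(X\sqcup Y)=\dg(X)+\dg(Y)$. It is commutative, associative and monotone, with neutral element $\bz$. A degree $\be$ is \emph{idempotent} if $\be+\be=\be$. The following facts are standard; the idempotents are the degrees of cylinders (compare \cite{Rogers,Young}).

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
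\item If $\ba_1+\dots+\ba_n\le\dg(X)$, then $X$ has pairwise disjoint c.e.\ subsets of degrees $\ba_1,\dots,\ba_n$.
\item If a computable colour-preserving map takes $X$ onto $Y$, then $Y$ embeds in $X$.
\item If $(n+1)\ba\le n\ba$ for some $n\ge1$, then $\ba$ is idempotent.
\item If $\dg(Y)$ is idempotent and there is a computable colour-preserving map from $X$ to $Y\sqcup\Omega$, then $\dg(X)\le\dg(Y)$.
\item If $\be$ is idempotent and $\be\le\ba$, then $\ba+\be=\ba$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), embed a disjoint union of representatives in $X\sqcup\Omega$ and intersect their images with $X$. The discarded parts have degree $\bz$. For (ii), search for preimages.

Let $Y$ be $\om$ coloured by a member of $\ba$, and suppose that $(n+1)\ba\le n\ba$. Iterating an embedding of $n+1$ copies of $Y$ in $n$ copies, we obtain, uniformly in $k$, an embedding of $k$ copies in $n$ copies. The $k$ copies of $y$ go to copies of at least $k/n$ distinct elements. Thus from $y$ we can enumerate infinitely many elements of the same colour, and every computable colour-preserving map into $Y$ can be made injective. This proves (iii) and, with $n=1$, also (iv).

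For (v), take $E\in\be$ and $A\in\ba$. The preceding paragraph and a one-one reduction of $E$ to $A$ give a computable sequence $y_0<y_1<\cdots$ with $A(y_i)=E(i)$. Its range $R$ is computable and has degree $\be$ when coloured by $A$. Hence $\ba=\dg(\om\setminus R)+\be$, and (v) follows.
\end{proof}

\subsection{The Lattice of a Diagram}

Fix a diagram $\PP$. The order $L(\PP)$ is lower finite and closed under sums and coordinatewise minima, so it is a lattice. The support of each of its elements is closed under children.

Let $w(p,q)$ be the sum of $\prod_{i<n}m(p_i,p_{i+1})$ over all sequences $p=p_0,\dots,p_n=q$. Thus $w(p,p)=1$, and $w(p,q)>0$ exactly when $q\preceq p$. Define a vector $g_p$ by
\[
(g_p)_q=w(p,q)\quad(q\in F),\qquad (g_p)_q=\infty\cdot w(p,q)\quad(q\in C).
\]
Let $\delta_p$ vanish away from $p$ and have value $1$ or $\infty$ at $p$, according as $p$ is free or cylindric. Splitting a path at its first step gives
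\begin{equation}\label{eq:g}
g_p=\delta_p+\sum_q m(p,q)\,g_q .
\end{equation}
The letters $\alpha,\beta$ denote finitely supported functions from $P$ to $\om$, and $g(\alpha)=\sum_p\alpha_pg_p$.

\begin{lemma}\label{lem:gen}
The elements of $L(\PP)$ are exactly the vectors $g(\alpha)$. If $x\in L(\PP)$, $k\in\om$ and $k\le x_p$, then $kg_p\le x$.
\end{lemma}

\begin{proof}
For free $q$ put $\partial_q(x)=x_q-\sum_r m(r,q)x_r$. This involves only free coordinates. Splitting paths at their last step shows that $\partial_q(g_p)$ is $1$ if $p=q$ and $0$ otherwise. Also $\supp g_p$ is closed under children. Hence $g_p\in L(\PP)$.

Given $x\in L(\PP)$, put
\[
y=\sum_{p\in F}\partial_p(x)g_p+\sum_{c\in C\cap\supp x}g_c .
\]
Then $\supp y\subseteq\supp x$, and $x,y$ agree on $C$. They have the same values of all $\partial_q$, so they agree on $F$ by downward induction in $\supp x$. The last assertion follows by downward induction from $p$ on the free coordinates, and from closure of $\supp x$ under children on the cylindric ones.
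\end{proof}

\begin{lemma}\label{lem:present}
Let $\ba_p\in\DD$ for $p\in P$. Suppose that $\ba_c$ is idempotent for $c\in C$ and that $\sum_qm(p,q)\ba_q\le\ba_p$ for all $p$. Put $\ba(\alpha)=\sum_p\alpha_p\ba_p$. Then $g(\alpha)\le g(\beta)$ implies $\ba(\alpha)\le\ba(\beta)$.
\end{lemma}

\begin{proof}
If $c\in C$ and $\alpha_c>0$, then $c\preceq p$ for some $p\in\supp\beta$. So $\ba_c\le\ba(\beta)$, and $\ba(\beta)+\ba_c=\ba(\beta)$ by Lemma~\ref{lem:basic}(v). It therefore suffices to prove $\ba(\alpha)\le\ba(\beta)$ when $\alpha$ vanishes on $C$ and $g(\alpha)_p\le g(\beta)_p$ for all free $p$.

We use induction on $\sum_{p\in F}g(\beta)_p$. If this is zero, then $\alpha=0$. Otherwise take a $\prec$-maximal free $p$ with $g(\beta)_p>0$. All labels above $p$ are free, and $\alpha,\beta$ vanish on them. Hence $g(\alpha)_p=\alpha_p$ and $g(\beta)_p=\beta_p$. If $\alpha_p>0$, remove one occurrence of $p$ from both sides and apply the induction hypothesis. If $\alpha_p=0$, replace one occurrence of $p$ in $\beta$ by $m(p,q)$ occurrences of each $q$. This does not increase $\ba(\beta)$. By \eqref{eq:g} it lowers $g(\beta)_p$ by one and preserves the other free coordinates, so the induction hypothesis again applies.
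\end{proof}

\section{Prime Degrees and the Necessary Conditions}\label{sec:nec}

A degree $p\in\DD$ is \emph{prime} if $p\ne\bz$ and $p=\ba+\bb$ implies $p=\ba$ or $p=\bb$.

\begin{lemma}\label{lem:nec}
Every countable lower finite initial segment $I$ of $\DD$ is isomorphic to an initial segment of some $L(\PP)$.
\end{lemma}

\begin{proof}
Let $P$ be the set of primes in $I$, let $C$ be the set of idempotent ones, and let $J$ be the set of finite sums of members of $P$. Induction on the number of predecessors gives $I\subseteq J$.

Let $p=\dg(X)\in P$. For each of the finitely many degrees strictly below $p$, choose a c.e.\ subset of $X$ of that degree. By the reduction principle, the degree $p^-$ of their union is a sum of degrees strictly below $p$. As $p$ is prime, $p^-$ is the greatest degree strictly below $p$. Choose an expression
\[
p^-=\sum_{q\in P} m(p,q)\,q .
\]
By lower finiteness and Lemma~\ref{lem:basic}(iii),
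\begin{equation}\label{eq:mult}
\text{if $\ba\in I$ and $nq\le\ba$ for all $n$, then $q$ is idempotent.}
\end{equation}
In particular every degree below a member of $C$ is idempotent. So $\PP=(P,C,m)$ is a diagram.

For $\ba\in J$ and $q\in P$ put $\mu(\ba)_q=\sup\{n:nq\le\ba\}$. The map $\mu$ is monotone, and $\mu(\ba+\bb)\ge\mu(\ba)+\mu(\bb)$. Conversely, if $nq\le\dg(X\sqcup Y)$, take $n$ disjoint c.e.\ subsets of $X\sqcup Y$ of degree $q$. Since $q$ is prime, each meets $X$ or $Y$ in a set of degree $q$. Hence $\mu$ is additive.

If $p,q\in P$ are distinct, then $nq\ne p$ for all $n$, so $\mu(p)_q=\mu(p^-)_q$. Also $\mu(p^-)_p=0$, while $\mu(p)_p$ is $1$ or $\infty$ according as $p$ is free or cylindric. Therefore $\mu(p)=\delta_p+\sum_qm(p,q)\mu(q)$, and induction using \eqref{eq:g} gives $\mu(p)=g_p$. By Lemma~\ref{lem:gen}, $\mu$ maps $J$ onto $L(\PP)$. By Lemma~\ref{lem:present}, it is an order isomorphism.
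\end{proof}

For part (b) we use the following consequence of Lachlan's theorem that every noncomputable c.e.\ set has a small major subset (\cite{L68}; see \cite[Chapter~X]{Soare}). If $K$ is c.e.\ and noncomputable, there is a c.e.\ set $W\subseteq K$ such that:
\begin{enumerate}
\item[(M)] every computable subset of $K$ is contained in $W$ up to finitely many elements;
\item[(S)] if $V$ is c.e.\ and $K\setminus W\subseteq V$, then $(\om\setminus K)\cup V$ is c.e.
\end{enumerate}

\begin{lemma}\label{lem:necstar}
Every countable lower finite initial segment $I$ of $\DD^*$ is isomorphic to an initial segment of $L(\PP)$ for some grounded $\PP$.
\end{lemma}

\begin{proof}
Suppose that one colour class of $\om$ is immune, and let $x$ belong to it. Then $\om$ does not embed in $\om\setminus\{x\}$, since the orbit of $x$ would be an infinite c.e.\ set of that colour. Repeated deletion thus gives an infinite descending chain of one-one degrees. It follows that $I\subseteq\DD$.

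Let $\PP$ be the diagram from Lemma~\ref{lem:nec}. We show that a free label without children has no parent. This suffices. Such a label then contributes a direct factor $(\om,\le)$ to $L(\PP)$, and replacing it by a chain $c_0\prec c_1\prec\cdots$ of new cylindric labels leaves the order type unchanged.

Suppose instead that $q$ is free, $q^-=\bz$, and $q<p$ for some $p\in P$. Colour $\om$ by a member of $p$, and let $K$ be a c.e.\ subset of degree $q$. Every computable $R\subseteq K$ has degree $\bz$. Otherwise $p=q+\dg(\om\setminus R)$, so $p=q+p$ by primeness, contrary to \eqref{eq:mult}. In particular $K$ is noncomputable. Choose $W$ satisfying (M) and (S).

Call $S\subseteq K$ a \emph{half} if $S$ and $K\setminus S$ are c.e. In a partition of $K$ into finitely many halves, exactly one has degree $q$ and the others have degree $\bz$. By (S), applied to $V=K\setminus S$, every half $S\subseteq W$ is computable.

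\smallskip
\noindent\emph{Step 1: $\dg(W)=\bz$.}
Otherwise there is an embedding $f$ of $K$ in $W\sqcup\Omega$. Its fixed points form a half contained in $W$, which has degree $\bz$. The half $f^{-1}(\Omega)$ also has degree $\bz$. So the remaining half $K'$ has degree $q$. Partition $K'$ into three halves as it is enumerated, putting each $x$ into a part that so far contains neither $f(x)$ nor a preimage of $x$. Each part is disjoint from its image. One part has degree $q$, and so does its image. Thus $2q\le q$, a contradiction.

\smallskip
\noindent\emph{Step 2: a half $S$ has degree $\bz$ if and only if some computable map $\theta\colon S\to\{0,1\}$ agrees with the colouring on $S\cap W$.}
One direction is clear. Suppose that $\theta$ exists and $\dg(S)=q$. Then one of the two fibres $S'$ of $\theta$ has degree $q$, so it has infinitely many elements of each colour. But $S'\cap W$ is monochromatic, and by (M) every infinite c.e.\ subset of $S'$ meets $W$. So one colour class of $S'$ is immune. An injective enumeration of $S'$ now gives a degree in $\DD^*\setminus\DD$ below $p$, contradicting $I\subseteq\DD$.

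\smallskip
\noindent\emph{Step 3: splitting $K$.}
By Step~1, the property in Step~2 is a $\Sigma^0_3$ property of an index for $S$. Hence there is a total computable $\ell(i,n,s)$, nondecreasing in $s$, such that whenever $W_i$ is a half,
\[
\dg(W_i)=\bz\iff\exists n\ \lim_s\ell(i,n,s)=\infty .
\]
We partition $K$ into halves $S_0,S_1$, using indices $i_0,i_1$ for them supplied by the recursion theorem. When $x$ enters $K$ at stage $s$, find the least number $2n+j\le s$ with $j<2$ and $x<\ell(i_j,n,s)$, and put $x$ in $S_j$. If there is none, put $x$ in $S_0$.

One of the two halves has degree $\bz$, so there is a least $2n+j$ with $\lim_s\ell(i_j,n,s)=\infty$. Then $\dg(S_j)=\bz$. Given $x$ greater than all the limits belonging to smaller numbers, compute $s\ge2n+j$ with $x<\ell(i_j,n,s)$. From stage $s$ on, $x$ cannot enter $S_{1-j}$. Thus $S_{1-j}$ is computable and also has degree $\bz$. This contradicts $\dg(K)=q$.
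\end{proof}

\section{Blocks and Thin Sets}\label{sec:blocks}

We turn to realization. A diagram is \emph{computable} if $P\subseteq\om$, $C$ and $m$ are computable, and the finite list of children of a label can be computed from the label. Fix such a diagram. We construct a computable set $B_p$ for each label $p$, together with the maps that will place copies of $B_q$ inside $B_p$. No colours are assigned in this section.

\subsection{The Blocks}

A \emph{slot} is a triple $\sigma=(p,q,j)$ with $p$ free and $j<m(p,q)$. We write $\sigma\colon q\to p$. A \emph{request} consists of
\begin{itemize}
\item a label $q$ and a number $n$;
\item a finite set $\Sigma$, possibly empty, of slots starting at $q$;
\item for each $\sigma\in\Sigma$, an index $u_\sigma$ and a finite set $E_\sigma$ of indices.
\end{itemize}
List the requests effectively, each with infinitely many repetitions. We refer to the $e$th entry as request $e$.

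Certain numbers will be declared \emph{blocks}. A block has a \emph{type} in $P$ and a \emph{rank} in $\om$, and may later be \emph{used}. Request $e$ \emph{can act} at stage $s\ge e$ if it has not yet acted and there are distinct, so far unused blocks $x_\sigma<s$, for $\sigma\in\Sigma$, as follows. If $\sigma\colon q\to p$, then $x_\sigma$ has type $p$ and rank greater than $e$, and
\[
x_\sigma\in W_{u_\sigma,s}\setminus\bigcup_{i\in E_\sigma}W_{i,s}.
\]
At stage $s$ the least request that can act, if any, does so with the least such tuple. It declares the number $s$ a block of type $q$ and rank $n$, sets $\sigma(s)=x_\sigma$ for $\sigma\in\Sigma$, and declares these $x_\sigma$ used.

Let $B$ be the set of blocks, $B_p$ the set of blocks of type $p$, and $B_C=\bigcup_{c\in C}B_c$. These sets are computable. A slot $\sigma\colon q\to p$ is now a computable injection from a computable subset of $B_q$ into $B_p$, with $\sigma(b)<b$. Different slots have disjoint ranges. The set $N_p$ of blocks of type $p$ that are ever used is the union of the ranges of the finitely many slots into $p$. It is c.e., and it is empty if $p$ is cylindric.

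A block that is never used is a \emph{top}. Passing from a used block to the block that uses it lowers the type, so it leads in finitely many steps to a top. The \emph{tree} $[b]$ of a top $b$ consists of $b$ and all its images under composites of slots. It is finite, can be computed from $b$, and has maximum $b$. The trees partition $B$. The type of each member of $[b]$ is $\succeq$ the type of $b$.

\subsection{Coherent Ideals}

\begin{definition}\label{def:coherent}
A \emph{coherent system} assigns to each label $p$ a maximal proper ideal $\II_p$ of the lattice of c.e.\ subsets of $B_p$, subject to the conditions below. Members of $\II_p$ are called \emph{thin}, and the other c.e.\ subsets of $B_p$ are \emph{thick}.
\begin{enumerate}[label=\textup{(I\arabic*)}]
\item Finite subsets of $B_p$ are thin. So are $N_p$ and, for each $n$, the set of blocks in $B_p$ of rank at most $n$.
\item If $\sigma\colon q\to p$, then $B_q\setminus\dom\sigma$ is thin, and so is $\sigma^{-1}(R)$ for every computable $R\in\II_p$.
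\item If $\sigma\colon q\to p$ and $W_i\in\II_p$, then $\{b\in\dom\sigma:\sigma(b)\in W_{i,b}\}$ is thin.
\end{enumerate}
\end{definition}

Condition (I2) cannot extend to all thin sets, because the range of $\sigma$ is thin. Condition (I3) is the substitute: outside a thin set of blocks $b$, the block $\sigma(b)$ has not yet entered a given thin set when it is used.

If $W\subseteq B_p$ is thick, maximality gives a thin $V$ with $W\cup V=B_p$. By the reduction principle,
\begin{equation}\label{eq:thick}
W\text{ is thick}\iff W\supseteq B_p\setminus R\text{ for some thin computable }R.
\end{equation}
In particular, two thick subsets of $B_p$ always meet. Note also that (I2) holds for composites of slots, by induction on their length.

\begin{lemma}\label{lem:wf}
A computable diagram with no infinite chain $p_0\prec p_1\prec\cdots$ has a coherent system.
\end{lemma}

\begin{proof}
By well-founded recursion, assume that $\II_p$ has been chosen for every parent $p$ of $q$. We show that the sets required by (I1)--(I3) to lie in $\II_q$ generate a proper ideal. Any maximal proper ideal containing them will then serve.

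Consider finitely many of these sets. They involve a bound $n$ on ranks, a finite set $\Sigma$ of slots, and, for each $\sigma\colon q\to p$ in $\Sigma$, a computable $R_\sigma\in\II_p$ and a finite set $E_\sigma$ of indices of members of $\II_p$. Let $u_\sigma$ be an index for $B_p\setminus R_\sigma$. Let $e$ be any of the infinitely many requests with data $q$, $n+1$, $\Sigma$, $(u_\sigma,E_\sigma)_{\sigma\in\Sigma}$.

For each $\sigma\colon q\to p$ in $\Sigma$, the set
\[
R_\sigma\cup N_p\cup\bigcup_{i\in E_\sigma}W_i\cup\{x\in B_p:x\text{ has rank at most }e\}
\]
is thin, so its complement in $B_p$ is infinite. Choose distinct $x_\sigma$ in these complements. At every sufficiently large stage they witness that $e$ can act, unless it has already acted. Each smaller request acts at most once, so $e$ does act.

We obtain infinitely many blocks $b\in B_q$ of rank $n+1$ such that, for every $\sigma\in\Sigma$, the value $\sigma(b)$ is defined, lies outside $R_\sigma$, and lies outside $W_{i,b}$ for all $i\in E_\sigma$. Only the requests $0,\dots,n$ can use a block of rank $n+1$, so only finitely many of these $b$ lie in $N_q$. Thus the given sets omit infinitely many members of $B_q$.
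\end{proof}

Lemma~\ref{lem:wf} covers every finite diagram. The next lemma is needed only for infinite segments. A \emph{subdiagram} is the restriction of a diagram to a set of labels closed under children. Extension by zero identifies its lattice with an initial segment of the lattice of the whole diagram.

\begin{lemma}\label{lem:universal}
There is a computable diagram that has a coherent system and contains a copy of every diagram as a subdiagram.
\end{lemma}

\begin{proof}
Given a computable linear order $\Lambda$ on $\om$, define a diagram $\PP_\Lambda$ whose labels are the finite terms
\[
t=(\lambda,\varepsilon,k,\langle t_1,\dots,t_r\rangle),\qquad \lambda,k,r\in\om .
\]
The flag $\varepsilon$ says whether $t$ is free or cylindric. The $t_i$ are previously formed terms whose first entries are $\Lambda$-greater than $\lambda$, and they are all cylindric if $t$ is. Let $m(t,t')$ be the number of $i$ with $t_i=t'$. This diagram and its blocks are computable uniformly in $\Lambda$.

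Let $S$ be the set of indices of computable linear orders $\Lambda$ for which $\PP_\Lambda$ has a coherent system. A system is coded by $\{(p,i):W_i\in\II_p\}$, and Definition~\ref{def:coherent} is arithmetical in this code. (Maximality says that each c.e.\ subset of $B_p$ is thin or covers $B_p$ together with a thin set.) Hence $S$ is $\Sigma^1_1$. By Lemma~\ref{lem:wf}, $S$ contains all indices of well-orders. The set of those indices is $\Pi^1_1$-complete (see \cite[Chapter~16]{Rogers}), so $S$ also contains an index of an order $\Lambda$ with a descending sequence $\lambda_0>_\Lambda\lambda_1>_\Lambda\cdots$.

Now let $\PP$ be any diagram, with $P\subseteq\om$, and put $h(p)=|\{q:q\prec p\}|$. Recursively assign to $p$ the term with first entry $\lambda_{h(p)}$, the flag of $p$, third entry $p$, and a list containing the term of each child $q$ exactly $m(p,q)$ times. This identifies $\PP$ with a subdiagram of $\PP_\Lambda$.
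\end{proof}

\subsection{Negligible Sets}

From now on fix a computable diagram with a coherent system. Colours will be constant on trees, so fixing the colour of a block affects its whole tree. We single out the sets on which this can safely be done. For free $p$, call $Y\subseteq B_p$ \emph{negligible} if $Y$ is thin and $\sigma^{-1}(Y)$ is computable and thin for every slot $\sigma$ into $p$. By (I2), thin computable sets are negligible.

\begin{lemma}\label{lem:negl}
Let $p$ be free.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every thin $V\subseteq B_p$ is contained in $Y\cup N_p$ for some negligible $Y$.
\item If $Y\subseteq B_p$ is negligible, the union $\widehat Y$ of the trees meeting $Y$ is c.e., $\widehat Y\cap B_C$ is computable, and $\widehat Y\cap B_q$ is thin for every $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $V=W_i$ and put
\[
Y=\{x:\exists s\ (x\in W_{i,s}\text{ and $x$ is not used before stage }s)\}.
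\]
Then $Y$ is c.e.\ and $V\setminus N_p\subseteq Y\subseteq V$. The block $\sigma(b)$ is used at stage $b$, so it is in $Y$ exactly when it is in $W_{i,b}$. Thus $\sigma^{-1}(Y)$ is computable, and it is thin by (I3).

(ii) Only finitely many nonempty composites of slots end at $p$. The preimage of $Y$ under each of them is computable and thin, by negligibility and (I2). Let $Y^+$ be the union of $Y$ and these preimages. It contains the top of every tree meeting $Y$, and $\widehat Y$ is its closure under slots. So $\widehat Y$ is c.e., and all blocks in $\widehat Y\setminus Y^+$ are used. The claims follow because each $N_q$ is thin and no block in $B_C$ is used.
\end{proof}

\section{The Forcing Construction}\label{sec:forcing}

We now define a colouring $\chi\colon B\to\{0,1\}$. The sequence of steps need not be effective, but each step uses only computable and c.e.\ data. Adjoin two \emph{constants} $\dot0,\dot1$, with fixed colours $0$ and $1$.

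\subsection{Conditions}

A \emph{condition} is a triple $(Z,T,\rho)$ with the following properties.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item $Z$ and $T$ are disjoint unions of trees. The set $Z$ is c.e., the sets $T$ and $Z\cap B_C$ are computable, and $(Z\cup T)\cap B_p$ is thin for every $p$.
\item Only finitely many trees in $T$ have a top of free type.
\item $\rho\colon T\to(B\setminus T)\cup\{\dot0,\dot1\}$ is computable and constant on trees. If $\rho(x)$ is a block, then the top of the tree of $x$ has a cylindric type $c$, and $\rho(x)$ has type $\preceq c$.
\end{enumerate}
A colouring \emph{obeys} the condition if it is constant on trees, is zero on $Z$, and satisfies $\chi(x)=\chi(\rho(x))$ on $T$. Trees and blocks outside $Z\cup T$ are \emph{open}. Every assignment of colours to the open trees extends uniquely to an obeying colouring. So the obeying colourings form a nonempty closed subset of $2^B$. We extend $\rho$ by the identity on $B\setminus T$.

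We use two operations. Each produces a condition whose obeying colourings also obey the previous one.

\begin{description}[leftmargin=*]
\item[Erasing] Given a negligible $Y$, replace $Z$ by $Z\cup(\widehat Y\setminus T)$. Lemma~\ref{lem:negl}(ii) shows that (C1) is preserved.
\item[Tying] Let $T'$ be a computable union of open trees that meets every $B_p$ in a thin set and has only finitely many tops of free type. Let $\rho'$ map $T'$ to constants and blocks outside $T\cup T'$, subject to the requirements in (C3). Replace $T$ by $T\cup T'$. The new map sends $x$ to $\rho'(\rho(x))$ if $\rho(x)\in T'$, and to $\rho(x)$ otherwise. Property (C3) is preserved because blocks of cylindric type are tops and $\preceq$ is transitive.
\end{description}
In particular, any single open tree may be tied to either constant.

Start with $Z=T=\emptyset$ and treat the countably many requirements below in a sequence of length $\om$. In each case $(Z,T,\rho)$ denotes the current condition.

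\subsection{Requirement \texorpdfstring{$\mathcal E_Y$}{E} (Erasing)}

There is one requirement for each negligible set $Y$. Its action is to erase $Y$, after which $Y\subseteq Z\cup T$.

\subsection{Requirement \texorpdfstring{$\mathcal C_{c,W}$}{C} (Copying)}

There is one requirement for each $c\in C$ and each c.e.\ $W\subseteq B_c$. For $d\preceq c$, let $U_d$ be the set of open blocks of type $d$ in $\rho(W)$. It is c.e.\ by (C1). Put
\[
E=\{d\preceq c:U_d\text{ is infinite}\},\qquad B_{\preceq d}=\bigcup_{d'\preceq d}B_{d'}.
\]
Perform the following step for each $d\in E$ in turn. It ties only trees whose top has type $d$, so the other sets $U_{d'}$ remain open until their turn.

Choose a computable sequence $u_0,u_1,\dots$ in $U_d$ with $\min[u_{n+1}]>u_n$. This is possible because the trees are disjoint and computable from their tops. The even and odd subsequences do not both have thick range, so we may assume that $\{u_n:n\in\om\}$ is thin. The set $T'=\bigcup_n[u_n]$ is computable. It meets each $B_p$ in a thin set, as its members other than the $u_n$ are used. Tie $T'$ by a computable map that sends infinitely many of the trees $[u_n]$ to each member of the computable set
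\[
Q=\{\dot0,\dot1\}\cup\bigl(B_{\preceq d}\setminus(T\cup T')\bigr)
\]
and takes no other values.

The new map $\rho$ sends all of $B_{\preceq d}$ into $Q$. So, given a member of $B_{\preceq d}\sqcup\Omega$, we can compute infinitely many $u_n$ that must have the same colour. Hence, for every colouring obeying the new condition,
\begin{equation}\label{eq:copy}
B_{\preceq d}\sqcup B_{\preceq d}\sqcup\Omega\ \text{ embeds in }\ U_d .
\end{equation}

\subsection{Requirement \texorpdfstring{$\mathcal N_{\alpha,\beta,q,f}$}{N} (Diagonalization)}

Let $X_\alpha$ be the disjoint union of $\alpha_p$ copies of $B_p$, for $p\in P$. Each of its points lies \emph{over} a block. There is one requirement whenever
\begin{itemize}
\item $g(\alpha)_q>g(\beta)_q$;
\item either $q$ is free, or $\alpha$ is the characteristic function of $\{q\}$;
\item $f$ is a computable injection from $X_\alpha$ to $X_\beta\sqcup\Omega$.
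\end{itemize}
We ensure that $f$ does not preserve colours.

Choose an open top $b\in B_q$ on which every composite of slots from $q$ to a label in $\supp\alpha$ is defined. There are finitely many such composites, so (I1), (I2) and (C1) show that only a thin set of blocks is excluded. Let $H=\{x\in B:\rho(x)\in[b]\}$. All blocks in $H$ must receive the colour of $b$.

Suppose that $q$ is free. Then all blocks in $[b]$ have free type, so $H=[b]$ by (C3). There are $w(p,q)$ paths of slots from $q$ to $p$. Those defined at $b$ lead to distinct blocks, since a block is used at most once. Hence $X_\alpha$ has exactly $g(\alpha)_q$ points over $H$, and $X_\beta$ has at most $g(\beta)_q$.

Suppose that $q$ is cylindric. Then $g(\beta)_q=0$, so no label in $\supp\beta$ is $\succeq q$. By (C3), every block in $H$ has type $\succeq q$. Hence $X_\beta$ has no point over $H$, whereas $X_\alpha$ has a point over $b$.

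In both cases there is a point $u$ over $H$ such that $f(u)$ is not over $H$. Either the condition determines the colour of $f(u)$, or it makes this colour equal to that of an open tree other than $[b]$. In the second case tie that tree to $\dot0$. Now tie $[b]$ to the constant whose colour differs from that of $f(u)$.

\section{Verification}\label{sec:ver}

By compactness, some colouring $\chi$ obeys all the conditions constructed. Fix one, and put
\[
\ba_p=\dg(B_p),\qquad \ba(\alpha)=\dg(X_\alpha)=\sum_p\alpha_p\ba_p .
\]
The requirements $\mathcal N$ with $\beta=0$ give $\ba_p\neq\bz$ for all $p$. We determine the degrees of all c.e.\ subsets of each $B_p$, beginning with the cylindric labels.

\begin{lemma}\label{lem:cyl}
Let $c\in C$. Then $\ba_c$ is idempotent, and $\ba_d\le\ba_c$ for $d\preceq c$. If $W\subseteq B_c$ is c.e., then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\dg(W)$ is a finite sum of degrees $\ba_d$ with $d\preceq c$;
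\item if $W$ is thick, then $\dg(W)=\ba_c$;
\item if $\dg(W)\ne\bz$, then $\Omega$ embeds in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $(Z,T,\rho)$, $U_d$ and $E$ from the start of the action for $\mathcal C_{c,W}$. If $W$ is thick, then $W\setminus(Z\cup T)$ is an infinite subset of $U_c$, so $c\in E$. For $W=B_c$, statement \eqref{eq:copy} therefore gives $2\ba_c\le\ba_c$ and $\ba_d\le\ba_c$ for $d\preceq c$. This holds for every cylindric label.

For general $W$, the map $\rho$ takes a c.e.\ subset of $W$ onto $\bigcup_{d\in E}U_d$ and preserves colours. So this union embeds in $W$, by Lemma~\ref{lem:basic}(ii). By \eqref{eq:copy}, $\sum_{d\in E}\ba_d\le\dg(W)$, and $\Omega$ embeds in $W$ if $E\neq\emptyset$.

Conversely, with finitely many exceptions, the members of $\rho(W)$ outside $\bigcup_{d\in E}B_d$ are constants or belong to $Z$. Their colours can thus be computed. This gives a computable colour-preserving map from $W$ to $\bigl(\bigcup_{d\in E}B_d\bigr)\sqcup\Omega$. A sum of idempotents is idempotent, so Lemma~\ref{lem:basic}(iv) yields $\dg(W)=\sum_{d\in E}\ba_d$. All three assertions follow.
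\end{proof}

\begin{lemma}\label{lem:thick}
For every label $p$, each thick subset of $B_p$ has degree $\ba_p$, and
\[
\sum_q m(p,q)\ba_q\le\ba_p.
\]
\end{lemma}

\begin{proof}
For cylindric $p$ both statements follow from Lemma~\ref{lem:cyl}. Let $p$ be free. By \eqref{eq:thick}, for the first statement it suffices to show that $\bb=\dg(B_p\setminus R)$ equals $\ba_p$ whenever $R$ is thin and computable. Consider the idempotent
\[
\be=\sum\{\ba_c:c\in C,\ c\prec p\}.
\]

Let $c\prec p$ be cylindric, and let $c'$ be the first cylindric label on a path from $p$ down to $c$. There is a composite $\tau$ of slots from $c'$ to $p$. By (I2), $\tau^{-1}(B_p\setminus R)$ is thick, so its degree is $\ba_{c'}\ge\ba_c$. As $\tau$ is an embedding, $\ba_c\le\bb$. Applying Lemma~\ref{lem:basic}(v) to each such $c$ gives $\bb+\be=\bb$.

Now take the condition $(Z,T,\rho)$ produced by $\mathcal E_R$. The computable set $R\setminus T$ has colour $0$. By (C3), $\rho$ maps $R\cap T$ to constants and to blocks of cylindric types $\prec p$. Lemma~\ref{lem:basic}(iv) gives $\dg(R)\le\be$. Thus
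\[
\bb\le\ba_p=\bb+\dg(R)\le\bb+\be=\bb .
\]

The first statement now holds for all labels. The domain of a slot $\sigma\colon q\to p$ is thick, so its range has degree $\ba_q$. The ranges are disjoint, and the inequality follows.
\end{proof}

\begin{lemma}\label{lem:all}
For every label $p$ and every c.e.\ $W\subseteq B_p$, the degree $\dg(W)$ is a finite sum of degrees $\ba_q$ with $q\preceq p$. If $\dg(W)\neq\bz$ and every free label $q\preceq p$ has a child, then $\Omega$ embeds in $W$.
\end{lemma}

\begin{proof}
We use induction along $\prec$. By Lemma~\ref{lem:cyl} we may assume that $p$ is free.

Suppose that $W$ is thick. Then $\dg(W)=\ba_p$. If $p$ has a child $q$, take a slot $\sigma\colon q\to p$. By \eqref{eq:thick} and (I2), the set $\sigma^{-1}(W)$ is thick, so it has degree $\ba_q\neq\bz$. Under the hypothesis of the second assertion, $\Omega$ embeds in $\sigma^{-1}(W)$ by induction, and hence in $W$.

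Suppose that $W$ is thin. By Lemma~\ref{lem:negl}(i), $W\subseteq Y\cup N_p$ for a negligible $Y$. The condition produced by $\mathcal E_Y$ satisfies $Y\subseteq Z\cup T$, and by (C2) almost all of $T\cap B_p$ lies in $N_p$. So almost all of $W$ lies in $Z\cup N_p$. By the reduction principle, $W$ is the disjoint union of a finite set, a c.e.\ set of colour $0$, and sets $\sigma(V_\sigma)$, where $\sigma$ ranges over the slots into $p$ and $V_\sigma\subseteq\dom\sigma$ is c.e. Therefore $\dg(W)=\sum_\sigma\dg(V_\sigma)$. Both assertions follow from the induction hypothesis for the sets $V_\sigma$.
\end{proof}

\begin{theorem}\label{thm:real}
For every diagram $\PP$ there is an order isomorphism, preserving addition, from $L(\PP)$ onto an initial segment of $\DD$. If $\PP$ is grounded, the image can be taken to be an initial segment of $\DD^*$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:universal}, we may regard $\PP$ as a subdiagram of a computable diagram $\PP'$ with a coherent system. (For finite $\PP$, Lemma~\ref{lem:wf} allows $\PP'=\PP$.) Apply the construction to $\PP'$. We claim that
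\[
g(\alpha)\le g(\beta)\iff\ba(\alpha)\le\ba(\beta).
\]
The forward implication is Lemma~\ref{lem:present}, whose hypotheses hold by Lemmas~\ref{lem:cyl} and~\ref{lem:thick}. Conversely, suppose that $g(\alpha)_q>g(\beta)_q$. If $q$ is free, the requirements $\mathcal N$ give $\ba(\alpha)\not\le\ba(\beta)$. If $q$ is cylindric, they give $\ba_q\not\le\ba(\beta)$. In that case $q\preceq p$ for some $p\in\supp\alpha$, so $\ba_q\le\ba(\alpha)$ by Lemma~\ref{lem:thick}, and again $\ba(\alpha)\not\le\ba(\beta)$.

By Lemma~\ref{lem:gen}, $g(\alpha)\mapsto\ba(\alpha)$ is thus a well-defined additive order embedding of $L(\PP')$ in $\DD$. Any degree in $\DD$ below $\ba(\alpha)$ is the degree of a c.e.\ subset of $X_\alpha$, so it lies in the image by Lemma~\ref{lem:all}. The image is therefore an initial segment of $\DD$, and so is the image $J$ of $L(\PP)$.

Suppose that $\PP$ is grounded and $\alpha$ is supported in $\PP$. Let $A$ be an infinite coinfinite set whose one-one degree is at most $\ba(\alpha)$. If $A$ is computable, its degree is $\bz$. Otherwise embed $\om$, coloured by $A$, in $X_\alpha\sqcup\Omega$. The range meets some copy of a set $B_p$ in a c.e.\ set of nonzero degree. By Lemma~\ref{lem:all}, $\Omega$ embeds in that set. Pulling back shows that the degree of $A$ is above $\bz$, so it belongs to $J$. Hence $J$ is an initial segment of $\DD^*$.
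\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two equivalences follow from Lemmas~\ref{lem:nec} and~\ref{lem:necstar} and Theorem~\ref{thm:real}.

Let $I$ be an initial segment of $L(\PP)$ with $n$ elements. The labels $p$ with $g_p\in I$ form a subdiagram with fewer than $n$ labels, which is grounded if $\PP$ is. By Lemma~\ref{lem:gen} it contains the support of every member of $I$, so we may discard the other labels. For free $q$ the multiples of $g_q$ are distinct. Lemma~\ref{lem:gen} then gives $x_q<n$ for all $x\in I$, and in particular $m(p,q)\le(g_p)_q<n$. For cylindric $q$, replacing a positive $m(p,q)$ by $1$ does not change $L(\PP)$. So only finitely many diagrams and finitely many sets of vectors need to be examined, and they can be listed from $n$. This decides both properties.
\end{proof}

For an example, take three free labels $p,p',q$ with $m(p,q)=m(p',q)=1$ and all other weights zero. The elements $(x_p,x_{p'},x_q)\le(1,1,2)$ of $L(\PP)$ form the lattice
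\[
M=\{000,\ 001,\ 002,\ 101,\ 011,\ 102,\ 012,\ 112\}.
\]

\begin{corollary}\label{cor:example}
The nondistributive lattice $M$ is isomorphic to an initial segment of $\DD$, but not to one of $\DD^*$. On the other hand, every countable lower finite initial segment of $\DD$ becomes isomorphic to an initial segment of $\DD^*$ when a new least element is added.
\end{corollary}

\begin{proof}
The lattice $M$ occurs in $\DD$ by Theorem~\ref{thm:main}(a). Put $t=001$, $u=101$, $v=011$ and $z=002$. Then $t$ is the unique atom, $u\wedge z=v\wedge z=t$, and $t<z\le u\vee v$. So $M$ is not distributive.

Suppose that a copy of $M$ is an initial segment of $L(\PP)$ with $\PP$ grounded. The support of $t$ contains a label $c$ without children. This label is cylindric, and $t=g_c=\delta_c$. Choose $r$ with $z_r>t_r$. Then $r\neq c$, so $t_r=0$. Meets are coordinatewise, so $u_r=v_r=0$. The meet of $u+v$ with the top of $M$ is then an upper bound of $u$ and $v$ in $M$ that is not above $z$, a contradiction.

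For the last assertion, add to the diagram a new cylindric label as a child of every old label. The result is grounded, and its lattice is the old one with a new least element.
\end{proof}

\section{Conclusion}

A countable lower finite initial segment of $\DD$ is governed by three pieces of data: its prime degrees, which of them are cylinders, and the decomposition of the greatest degree strictly below each prime. Theorem~\ref{thm:real} shows that the elementary constraints on these data in Definition~\ref{def:diagram} are the only ones. Requiring in addition that no immune or coimmune set appear below the segment leads exactly to the order types given by grounded diagrams.

Our results do not classify initial segments in which some degree has infinitely many predecessors. Prime decompositions need not exist there, and the proof of Lemma~\ref{lem:necstar} suggests that the lattice of c.e.\ sets will impose further constraints. Another open question concerns complexity. By Lachlan's theorem, the top of a nondistributive finite segment cannot be c.e. For a given finite lattice in our class, what is the least level of the arithmetical hierarchy at which it can be realized?

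\end{document}
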